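\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,geometry,parskip}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sVec}{sVec}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
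\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Zested symmetries and the $H^3$ obstruction for abelian anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group that permutes the anyons of a modular category acts on the category only if a class in its third cohomology vanishes. This class has been conjectured to vanish for all abelian anyon models. We disprove the conjecture: there is an obstructed unitary action of $\Z_2^3$ on six toric codes, and an obstructed action of $\Z_2\times\Z_2^T$, with time reversal, on four. Both groups have the least possible order. We also show that the full orthogonal group acts on $n$ toric codes exactly when $n\le5$, and that every abelian model with an even number of anyons has an obstructed symmetry once enough copies are stacked.
\end{abstract}
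\maketitle

\section{Introduction}

The simplest two dimensional topological phases of matter, such as the toric code and the bosonic Laughlin liquids, have only abelian anyons. They are modelled by pointed modular categories, and such a category is determined by the finite abelian group $A$ of anyons and the quadratic form $q$ given by their twists. A global symmetry $G$ permutes the anyons and preserves $q$. Before the symmetry can be fractionalized or gauged, this permutation has to be lifted to an action of $G$ on the category \cite{BBCW,CGPW}. In this paper we show that the lift need not exist, and we find the smallest symmetry groups for which it fails.

The obstruction to lifting is a class $O_3\in H^3(G,A)$. It is the first obstruction in the extension theory of Etingof, Nikshych and Ostrik \cite{ENO}. In physics it is called the symmetry localization anomaly, or the Postnikov class of a $2$-group symmetry. For non-abelian anyons it can be non-zero already for $G=\Z_2$, as shown by Fidkowski and Vishwanath \cite{FV} and, for time reversal, by Barkeshli and Cheng \cite{BC}. For abelian anyons it has been conjectured to vanish; see Benini, C\'ordova and Hsin \cite{BCH} and the discussion in \cite{LT}. We call this the vanishing conjecture (Conjecture \ref{conj}). It is known when $|A|$ is odd. For a single time reversal of order two, Lee and Tachikawa \cite{LT} treated the cases of odd $|A|$ and of $A=\Z_2^N$, and Orii \cite{Or} proved it in general. We are not aware of an earlier counterexample.

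Our counterexamples are related to zesting, which was introduced by Bruillard, Galindo, Hagge, Ng, Plavnik, Rowell and Wang \cite{16} to construct modular closures of super-modular categories. Zesting alters a graded tensor product by invertible objects $\alpha$, and it is obstructed by the cup square $\alpha\cup\alpha$. Our examples can be described by taking an obstructed $\alpha$ for a product $G\times T$ and then gauging $T$ alone. The anyons remain abelian, and what is left of $\alpha\cup\alpha$ is the class $O_3$ for $G$. That gauging a subgroup can turn a mixed anomaly into a Postnikov class is a known principle \cite{Ta,BCH}. The difficulty for abelian anyons is that the class so obtained usually dies in $H^3(G,A)$. We take $\alpha$ to be linear over a finite field of characteristic $2$. The class is then an explicit cubic polynomial, the classes that die form an explicit ideal, and the two differ by Frobenius twists. Over $\F_8$ this is enough to keep the polynomial out of the ideal.

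The outcome is an obstructed unitary symmetry $\Z_2^3$ of six toric codes (Theorem \ref{counter}). Neither number can be lowered: unitary symmetries of order less than $8$ always lift (Theorem \ref{small}), and so do all unitary symmetries of five toric codes (Theorem \ref{toric}). If time reversal is allowed, the least order of an obstructed group is $4$ and the least number of toric codes is $3$. The statements on toric codes also use theorems of Griess and Shimakura on extraspecial groups and on the vertex operator algebra $V_{\sqrt2E_8}^+$.

Section 2 recalls the obstruction and states the conjecture. In Section 3 we define zested symmetries, compute their obstructions, and give the counterexamples. In Section 4 we prove the minimality statements and treat stacks of an arbitrary abelian model.

\section{Abelian anyon models}

All categories are over $\mathbb{C}$, and $G$ is always a finite group. Cohomology groups are written additively.

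\subsection{Metric groups and their symmetries}

A \emph{quadratic form} on an abelian group $A$ is a function $q:A\to U(1)$ such that $q(-x)=q(x)$ and $B(x,y)=q(x+y)/q(x)q(y)$ is a bicharacter. If $A$ is finite and $B$ is non-degenerate, $(A,q)$ is a \emph{metric group}, and we write $\CC(A,q)$ for the corresponding pointed modular category \cite[Section 8.4]{EGNO}. In the proofs we also allow $A$ to be a lattice and $B$ to be degenerate.

The \emph{toric code} $\TC$ is the category of the form $(-1)^{uv}$ on $\F_2^2$. Its $n$th Deligne power $\TC^{n}$ is the Drinfeld center of $\Vect_{\Z_2^n}$, and the isometry group of its metric group is the full orthogonal group $O^+_{2n}(\F_2)$.

\begin{definition}
\begin{enumerate}
\item A \emph{symmetry} of $(A,q)$ is an action of $G$ on the group $A$, together with a homomorphism $\eps:G\to\{\pm1\}$, such that $q(gx)=q(x)^{\eps(g)}$. It is \emph{unitary} if $\eps$ is trivial. We write $\Z_2^T$ for $\Z_2$ with non-trivial $\eps$.
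\item The symmetry \emph{lifts} if it is induced by a categorical action of $G$ on $\CC(A,q)$ by braided autoequivalences, linear when $\eps(g)=1$ and conjugate-linear when $\eps(g)=-1$. Otherwise it is \emph{obstructed}.
\end{enumerate}
\end{definition}

\subsection{The third obstruction}

Let $\widehat A=\Hom(A,U(1))$, let $C^n(A)$ be the group of normalized cochains $A^n\to U(1)$, and let $Z^3_{ab}(A)$ be the group of pairs $(\omega,c)$ satisfying the pentagon and hexagon equations. There is an exact sequence
\begin{equation}\label{EM}
1\to\widehat A\to C^1(A)\xrightarrow{d}C^2(A)\xrightarrow{d_{ab}}Z^3_{ab}(A)\to\Quad(A)\to1 .
\end{equation}
Here $d\gamma(x,y)=\gamma(x)\gamma(y)/\gamma(x+y)$, the pair $d_{ab}J$ consists of $dJ$ and $J(x,y)/J(y,x)$, and $(\omega,c)$ is sent to the form $c(x,x)$. Exactness at $C^2(A)$ says that symmetric $2$-cocycles are coboundaries, which holds because $U(1)$ is divisible. Exactness at the last two terms is the theorem of Eilenberg and Mac Lane (see \cite[Section 3]{JS}).

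Given a symmetry, $G$ acts on every term of \eqref{EM} by $(g\cdot f)(x_1,\dots,x_n)=f(g^{-1}x_1,\dots,g^{-1}x_n)^{\eps(g)}$, and $q$ is fixed. We write $\delta$ for the coboundary in the cohomology of $G$.

\begin{definition}
The class $O_3(A,q)\in H^3(G,\widehat A)$ is the image of $q\in H^0(G,\Quad(A))$ under the three connecting homomorphisms of \eqref{EM}.
\end{definition}

Explicitly, choose $(\omega,c)$ representing $q$, and then cochains $J_g$ and $\gamma_{g,h}$ with
\begin{equation}\label{recipe}
d_{ab}J_g=\frac{g\cdot(\omega,c)}{(\omega,c)},\qquad d\gamma_{g,h}=(\delta J)_{g,h}=\frac{(g\cdot J_h)\,J_g}{J_{gh}}.
\end{equation}
Then $O_3$ is the class of
\begin{equation}\label{cocycle}
(\delta\gamma)_{g,h,k}=\frac{(g\cdot\gamma_{h,k})\,\gamma_{g,hk}}{\gamma_{gh,k}\,\gamma_{g,h}}\in\widehat A .
\end{equation}
The cochain $J_g$ makes $g$ into a braided functor $F_g$, the cochain $\gamma_{g,h}$ is a monoidal isomorphism between $F_gF_h$ and $F_{gh}$, and $\delta\gamma=1$ is the associativity axiom of a categorical action. Since each $\gamma_{g,h}$ may be multiplied by any character, \emph{a symmetry lifts if and only if $O_3=0$}. This is the usual obstruction of \cite{Gal,BBCW,CGPW}. For a metric group, $B$ identifies $\widehat A$ with $A$ as a $G$-module.

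\subsection{General properties}

The following facts are standard.

\begin{proposition}\label{general}
Consider a symmetry of $(A,q)$.
\begin{enumerate}
\item $O_3$ commutes with restriction to subgroups of $G$. If $\varphi:A'\to A$ is a map of $G$-modules, then $O_3(A',q\circ\varphi)=\varphi^*O_3(A,q)$.
\item If $q(x)=b(x,x)$ for a bicharacter $b$ fixed by $G$, then $O_3=0$.
\item $2\,O_3=0$. Hence $O_3=0$ if $A$ has odd order, or if its restriction to a Sylow $2$-subgroup of $G$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): The sequence \eqref{EM} is natural in $A$.

(ii): The pair $(1,b)\in Z^3_{ab}(A)$ represents $q$ and is fixed by $G$.

(iii): We have $2\,O_3(A,q)=O_3(A,q^2)$ and $q(x)^2=B(x,x)$, so (ii) applies. Restriction to a Sylow $2$-subgroup is injective on $2$-torsion.
\end{proof}

By dimension shifting, the vanishing of $O_3$ can be tested on one lattice. Fix a resolution $P_\bullet$ of $\Z$ by finitely generated free $\Z G$-modules, write $P^*=\Hom_\Z(P,\Z)$, and put
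\[
\Lambda=\coker(P_2^*\to P_3^*).
\]
The resolution splits over $\Z$, so $\Lambda$ is the dual lattice of $\ker(P_3\to P_2)$. Let $\Z_\eps$ denote $\Z$ with $G$ acting through $\eps$.

\begin{lemma}\label{test}
$O_3(A,q)=0$ if and only if $O_3(\Lambda\otimes\Z_\eps,q\circ\varphi)=0$ for every $G$-map $\varphi:\Lambda\otimes\Z_\eps\to A$.
\end{lemma}

\begin{proof}
Put $N=A\otimes\Z_\eps$. Since $U(1)$ is divisible, $H^3(G,\widehat A)=\Hom(H_3(G,N),U(1))$, naturally in $A$. The cycles in $P_3\otimes_GN\cong\Hom_G(P_3^*,N)$ are exactly the $G$-maps $\Lambda\to N$. So every class in $H_3(G,N)$ is the image, under some such map, of the class in $H_3(G,\Lambda)$ given by the identity of $\Lambda$. Now apply Proposition \ref{general}(i).
\end{proof}

\subsection{The vanishing conjecture}

In the terminology above, the conjecture of \cite{BCH} (see also \cite{LT}) reads as follows.

\begin{conjecture}\label{conj}
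Every symmetry of a metric group lifts.
\end{conjecture}

We will see that it fails even for unitary symmetries.

\section{Zested symmetries}

\subsection{Zesting}

Consider a fusion category graded by a group $\Gamma$, and a group $P$ of central invertible objects in its trivial component whose braiding is a bicharacter $c$. Zesting by a $2$-cocycle $\alpha\in Z^2(\Gamma,P)$ replaces the product of objects $X,Y$ of degrees $\sigma,\tau$ by $\alpha(\sigma,\tau)\otimes X\otimes Y$. The pentagon for the new product is obstructed by the class of
\begin{equation}\label{O4}
(\alpha\cup_c\alpha)(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=c\big(\alpha(\sigma_1,\sigma_2),\alpha(\sigma_3,\sigma_4)\big)
\end{equation}
in $H^4(\Gamma,U(1))$; see \cite{16}, \cite[Proposition 9]{CGPW}, and \cite{DGPRZ} for the general theory. In \cite{16} the inserted object is a fermion, and the sign \eqref{O4} is cancelled by a cochain with value $i$.

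We take $\Gamma=G\times T$ and a cocycle that pairs the two factors. Fourth roots of unity will again cancel \eqref{O4} in the direction of $T$, but they leave a remainder in the direction of $G$.

\begin{definition}
A \emph{zesting datum} for $G$ consists of finite $\F_2$-vector spaces $T$ and $P$, a bilinear form $c:P\times P\to\F_2$ such that $c(p,p')+c(p',p)$ is non-degenerate, and a homomorphism $G\to\Hom(T,P)$, $g\mapsto\alpha_g$, such that
\[
\Omega_{g,h}(t,t'):=c(\alpha_gt,\alpha_ht')
\]
is symmetric in $t,t'$ for all $g,h\in G$.
\end{definition}

The associated zesting cocycle is $\alpha\big((g,t),(g',t')\big)=\alpha_gt'$, and the braiding on $P$ is $(-1)^c$. The cocycle is trivial on $T$, so gauging $T$ simply adjoins fluxes $t\in T$ and charges $s\in T^*$. We therefore define a metric group by
\[
A=T\oplus P\oplus T^*,\qquad \tilde c(x,x')=c(p,p')+s'(t),\qquad q(x)=(-1)^{\tilde c(x,x)},
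\]
where $x=(t,p,s)$ and $x'=(t',p',s')$. The element $g$ attaches the object $\alpha_gt$ to an anyon of flux $t$ and corrects its charge:
\begin{equation}\label{action}
g(t,p,s)=\big(t,\ p+\alpha_gt,\ s+\Delta_g(t,p)\big),
\end{equation}
where
\[
\Delta_g(t,p)(t')=c(p,\alpha_gt')+c(\alpha_gt',p)+c(\alpha_gt',\alpha_gt).
\]
These maps are Eichler transformations. We call \eqref{action} the \emph{zested symmetry} of the datum.

\begin{theorem}\label{zested}
Fix a zesting datum and any homomorphism $\eps:G\to\{\pm1\}$.
\begin{enumerate}
\item Formula \eqref{action} and $\eps$ define a symmetry of $(A,q)$.
\item Choose functions $\gamma_{g,h}:T\to U(1)$ with $d\gamma_{g,h}=(-1)^{\Omega_{g,h}}$. Then $O_3(A,q)$ is the image of $[\delta\gamma]\in H^3(G,\widehat T)$ under the map induced by the projection $A\to T$.
\item If $\eps$ is trivial, the image of $[\delta\gamma]$ under the natural map $H^3(G,\widehat T)\to H^4(G\times T,U(1))$ is the zesting obstruction \eqref{O4}.
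\end{enumerate}
\end{theorem}

\begin{proof}
(i): Expanding the definition of $\Delta$ gives
\[
\big(\Delta_h(t,p)+\Delta_g(t,p+\alpha_ht)+\Delta_{gh}(t,p)\big)(t')=\Omega_{h,g}(t,t')+\Omega_{h,g}(t',t)=0,
\]
so \eqref{action} is an action. Note that $g$ and $g^{-1}$ act in the same way. Put $j_g(x,x')=c(p,\alpha_gt')$. A second expansion gives
\begin{equation}\label{jg}
\tilde c(gx,gx')+\tilde c(x,x')=j_g(x,x')+j_g(x',x).
\end{equation}
Taking $x'=x$ shows that $q(gx)=q(x)$. As $q$ is real, this also equals $q(x)^{\eps(g)}$.

(ii): The functions $\gamma_{g,h}$ exist because $(-1)^{\Omega_{g,h}}$ is a symmetric $2$-cocycle. Represent $q$ by $(1,(-1)^{\tilde c})$. By \eqref{jg}, the bicharacters $J_g=(-1)^{j_g}$ solve the first equation of \eqref{recipe}. Moreover,
\[
j_h(gx,gx')+j_g(x,x')+j_{gh}(x,x')=c(\alpha_gt,\alpha_ht')=\Omega_{g,h}(t,t').
\]
Hence the $\gamma_{g,h}$, viewed as functions on $A$, solve the second equation.

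(iii): The Eilenberg--Zilber shuffle map is a quasi-isomorphism from the normalized cochains of $G\times T$ to the total complex of $C^*(G,C^*(T))$. The map in the statement is induced by the inclusion $\widehat T\subset C^1(T)$. The cocycle \eqref{O4} is trivial on every shuffle other than $(g,t,h,t')$. Its image is therefore $(-1)^\Omega=d\gamma$, in bidegree $(2,2)$. In the total complex this is cohomologous to $(\delta\gamma)^{\pm1}$, and the sign is irrelevant because $\widehat T$ has exponent at most $2$.
\end{proof}

\subsection{Zested symmetries from finite fields}

Let $F=\F_{2^m}$, with trace $\Tr:F\to\F_2$. Let $G$ be an elementary abelian $2$-group, written additively, and let $a,b:G\to F$ be homomorphisms. Take
\[
T=F,\qquad P=F^2,\qquad c\big((u,v),(u',v')\big)=\Tr(uv'),\qquad \alpha_gt=\big(a(g)t,\,b(g)t\big).
\]
Then $\Omega_{g,h}(t,t')=\Tr(a(g)b(h)tt')$ is symmetric, so this is a zesting datum. Identifying $T^*$ with $F$ by the trace, we obtain $A=F^4$ with $q(t,u,v,s)=(-1)^{\Tr(uv+st)}$. Thus $\CC(A,q)\cong\TC^{2m}$, and the zested symmetry is
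\begin{equation}\label{field}
g(t,u,v,s)=\big(t,\ u+a(g)t,\ v+b(g)t,\ s+b(g)u+a(g)v+a(g)b(g)t\big).
\end{equation}

Recall that $R=H^*(G,F)$ is the polynomial algebra over $F$ on the vector space $H^1(G,F)=\Hom(G,F)$. Square roots in $F$ are additive, so
\[
a_1(g)=a(g)^{1/2},\quad a_2(g)=a(g)^{1/4},\quad b_1(g)=b(g)^{1/2},\quad b_2(g)=b(g)^{1/4}
\]
define elements of degree one in $R$. So does the homomorphism $e:G\to\F_2$ with $\eps=(-1)^e$.

\begin{theorem}\label{criterion}
Suppose that $a\neq0$. The symmetry \eqref{field} lifts if and only if the cubic polynomial
\[
o=a_1b_2^2+a_2^2b_1+e\,a_1b_1\in R
\]
lies in the ideal $(a,b)$.
\end{theorem}

\begin{proof}
We first compute the cocycle of Theorem \ref{zested}(ii). Choose $\kappa:F\to U(1)$ with
\[
\kappa(y+y')=\kappa(y)\kappa(y')(-1)^{\Tr(yy')}.
\]
Then $\kappa(0)=1$ and $\kappa(y)^2=(-1)^{\Tr(y^2)}=(-1)^{\Tr(y)}$. Put $w(g,h)=a_1(g)b_1(h)$ and $\gamma_{g,h}(t)=\kappa(w(g,h)t)$, so that $d\gamma_{g,h}=(-1)^{\Omega_{g,h}}$. Since $w$ is additive in each variable,
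\begin{align*}
\gamma_{g,h+k}(t)&=\gamma_{g,h}(t)\,\gamma_{g,k}(t)\,(-1)^{\Tr(w(g,h)w(g,k)t^2)},\\
\gamma_{g+h,k}(t)&=\gamma_{g,k}(t)\,\gamma_{h,k}(t)\,(-1)^{\Tr(w(g,k)w(h,k)t^2)}.
\end{align*}
Since $G$ fixes the coordinate $t$, we also have
\[
(g\cdot\gamma_{h,k})(t)=\gamma_{h,k}(t)^{\eps(g)}=\gamma_{h,k}(t)\,(-1)^{e(g)\Tr(w(h,k)t)}.
\]
Substitute these into \eqref{cocycle} and use $\Tr(yt^2)=\Tr(y^{1/2}t)$. The result is $(\delta\gamma)_{g,h,k}(t)=(-1)^{\Tr(o(g,h,k)t)}$, where
\[
o(g,h,k)=a_1(g)b_2(h)b_2(k)+a_2(g)a_2(h)b_1(k)+e(g)a_1(h)b_1(k).
\]
This cocycle is a sum of cup products, and its class is the polynomial $o$. The bicharacter $B$ identifies the character $(-1)^{\Tr(yt)}$ of $A$ with the element $(0,0,0,y)$. Hence $O_3$ is the image of $o$ under the map $R\to H^*(G,A)$ induced by the inclusion of the $s$-axis.

It remains to show that this map has kernel $(a,b)$. Let $V=F^2$ with the action $g(v,s)=(v,s+a(g)v)$. The connecting homomorphism of $0\to F\to V\to F\to0$ is multiplication by $a$, which is injective because $R$ is a domain. So the inclusion of the $s$-axis induces $H^*(G,V)\cong R/(a)$. In the coordinates $y=(t,u)$ and $z=(v,s)$, both regarded as elements of $V$, formula \eqref{field} reads
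\[
g(y,z)=\big(gy,\ gz+b(g)\,gy\big).
\]
Thus there is an exact sequence $0\to V\to A\to V\to0$ whose connecting homomorphism is multiplication by $b$. The kernel of $H^*(G,V)\to H^*(G,A)$ is therefore $b\cdot R/(a)$, as required.
\end{proof}

\subsection{Counterexamples to the vanishing conjecture}

\begin{theorem}\label{counter}
Conjecture \ref{conj} is false. More precisely, the following symmetries of the form $(-1)^{\Tr(uv+st)}$ on $F^4$ are obstructed.
\begin{enumerate}
\item For $F=\F_8$, the unitary symmetry of $\TC^6$ by $G=(\F_8,+)\cong\Z_2^3$ given by
\[
g(t,u,v,s)=(t,\ u+gt,\ v+g^2t,\ s+g^2u+gv+g^3t).
\]
\item For $F=\F_4$, the symmetry of $\TC^4$ by $G=(\F_4,+)\cong\Z_2\times\Z_2^T$ given by $\eps(g)=(-1)^{\Tr(g)}$ and
\[
g(t,u,v,s)=(t,\ u+gt,\ v+gt,\ s+gu+gv+g^2t).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $G=(F,+)$ the maps $\xi_j(g)=g^{2^j}$, $0\le j<m$, are a basis of $\Hom(G,F)$ over $F$. Hence $R=F[\xi_0,\dots,\xi_{m-1}]$. We apply Theorem \ref{criterion}.

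(i): Here $a=\xi_0$, $b=\xi_1$ and $e=0$. In $\F_8$ we have $g^{1/2}=g^4$ and $g^{1/4}=g^2$. So $a_1=\xi_2$, $a_2=\xi_1$, $b_1=\xi_0$, $b_2=\xi_2$, and
\[
o=\xi_2^3+\xi_0\xi_1^2\notin(\xi_0,\xi_1).
\]

(ii): Here $a=b=a_2=b_2=\xi_0$, $a_1=b_1=\xi_1$ and $e=\xi_0+\xi_1$. The first two terms of $o$ cancel, and $o=\xi_1^3+\xi_0\xi_1^2\notin(\xi_0)$.
\end{proof}

\begin{remark}
Over $\F_2$ and $\F_4$ we have $a_2=a$ and $b_2=b$, so Theorem \ref{criterion} gives no unitary counterexample. Theorem \ref{toric} will show that there is none on so few toric codes.
\end{remark}

\begin{corollary}\label{consequences}
\begin{enumerate}
\item The symmetry of Theorem \ref{counter}(i) cannot be gauged. The corresponding homomorphism $\Z_2^3\to O^+_{12}(\F_2)\cong\BrPic(\Vect_{\Z_2^6})$ does not come from any $\Z_2^3$-graded extension of $\Vect_{\Z_2^6}$.
\item Every finite group containing $\Z_2^3$ has an obstructed unitary action on some $\TC^n$.
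\end{enumerate}
\end{corollary}

\begin{proof}
(i): A braided $G$-crossed extension includes a categorical action of $G$ on its trivial component. A $G$-graded extension of a fusion category gives a categorical action on the Drinfeld center of that category, by \cite[Theorems 1.1 and 7.7]{ENO}. Either would be a lift.

(ii): Let $H\cong\Z_2^3$ be a subgroup of $G$, acting on $A$ as in Theorem \ref{counter}(i). Give the induced module $\bigoplus_{g\in G/H}gA$ the orthogonal sum form. It contains $(A,q)$ as an $H$-submodule, so it is obstructed by Proposition \ref{general}(i).
\end{proof}

\begin{remark}
Adding a transparent fermion does not help. By Proposition \ref{general}(i), both symmetries remain obstructed on the pointed super-modular categories $\sVec\boxtimes\TC^{2m}$.
\end{remark}

\section{Unobstructed symmetries}

\subsection{Small symmetry groups}

The next theorem shows that the groups in Theorem \ref{counter} are as small as possible. The case $G=\Z_2^T$ of part (i) is the theorem of \cite{Or}. Calculations with quadratic functors on syzygies of $\Z$, like the one in part (ii), are familiar from the study of $4$-manifolds \cite{HK}.

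\begin{theorem}\label{small}
A symmetry of a metric group by $G$ lifts in each of the following cases.
\begin{enumerate}
\item The Sylow $2$-subgroups of $G$ are cyclic or generalized quaternion.
\item The Sylow $2$-subgroups of $G$ are isomorphic to $\Z_2^2$, and the symmetry is unitary.
\end{enumerate}
Consequently, the least order of an obstructed symmetry is $4$, and the least order of an obstructed unitary symmetry is $8$.
\end{theorem}

\begin{proof}
By Proposition \ref{general}(iii) we may assume that $G$ is a $2$-group. By Lemma \ref{test} and Proposition \ref{general}(ii), it suffices to show that every $G$-fixed quadratic form $q$ on $\Lambda\otimes\Z_\eps$ is the diagonal of a $G$-fixed bicharacter.

(i): These groups have a free resolution with $\ker(P_3\to P_2)\cong\Z$ \cite[Chapter XII, \S7]{CE}, so $\Lambda\otimes\Z_\eps=\Z_\eps$. The bicharacter $b(x,y)=q(1)^{xy}$ has diagonal $q$. It is fixed by $G$, because $q(1)^{\eps(g)}=q(1)$ for all $g$.

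(ii): Let $G=\langle g,h\rangle$, and use the tensor product of the standard periodic resolutions of the two factors. After changing the signs of some generators, $\Lambda$ is the $\Z G$-module with generators $m_0,\dots,m_3$ and relations
\[
(g-(-1)^i)\,m_i=(h-(-1)^i)\,m_{i+1},\qquad i=0,1,2.
\]
The relations allow us to define $s_0,\dots,s_4$ by
\begin{equation}\label{lattice}
gm_i=(-1)^im_i+s_{i+1},\qquad hm_i=-(-1)^im_i+s_i,\qquad 0\le i\le3.
\end{equation}
We have $gs_j=hs_j=(-1)^js_j$ for all $j$. This is immediate from $g^2=h^2=1$ except for $gs_0$ and $hs_4$, and there we use $(g-1)s_0=(h+1)s_1=0$ and $(h-1)s_4=(g+1)s_3=0$. Hence the $m_i$ and $s_j$ span $\Lambda$ over $\Z$.

They are in fact a basis. To see this, take a real vector space with basis $n_0,\dots,n_3,s_0,\dots,s_4$, where $gn_i=-hn_i=(-1)^in_i$ and $gs_j=hs_j=(-1)^js_j$. The vectors
\begin{equation}\label{model}
m_i=n_i+\tfrac{(-1)^i}{2}(s_i-s_{i+1})
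\end{equation}
satisfy \eqref{lattice}, and this identifies the space with $\Lambda\otimes\R$.

Now let $q$ be an invariant quadratic form on $\Lambda$. We write $U(1)$ additively, as $\R/\Z$, and put $\beta_{ij}=B(m_i,s_j)$. The equations $q(gm_i)=q(m_i)=q(hm_i)$ give
\begin{equation}\label{qs}
q(s_{i+1})=(-1)^{i+1}\beta_{i,i+1},\qquad q(s_i)=(-1)^i\beta_{ii}.
\end{equation}
The equations $B(gm_i,m_j)=B(m_i,gm_j)$ and $B(hm_i,m_j)=B(m_i,hm_j)$ give $\beta_{j,i+1}=\beta_{i,j+1}$ and $\beta_{ji}=\beta_{ij}$ when $i\equiv j\pmod2$. Their sum gives
\[
\beta_{ji}+\beta_{j,i+1}=\beta_{ij}+\beta_{i,j+1}\qquad\text{for all }0\le i,j\le3.
\]
Together with \eqref{qs}, these relations yield
\begin{gather*}
\beta_{01}=\beta_{11},\qquad\beta_{12}=\beta_{22},\qquad\beta_{23}=\beta_{33},\qquad\beta_{02}=\beta_{10}=\beta_{20},\\
\beta_{14}=\beta_{24}=\beta_{32},\qquad\beta_{03}=\beta_{13}=\beta_{21}=\beta_{31},\qquad\beta_{04}=\beta_{30}.
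\end{gather*}
So all twenty $\beta_{ij}$ are determined by the nine values
\begin{equation}\label{nine}
\beta_{00},\ \beta_{01},\ \beta_{02},\ \beta_{03},\ \beta_{04},\ \beta_{12},\ \beta_{14},\ \beta_{23},\ \beta_{34}.
\end{equation}

Let $B_0$ be a real symmetric bilinear form on $\Lambda\otimes\R$ that has the $n_i$ in its radical and satisfies $B_0(s_k,s_l)=0$ for $k\not\equiv l\pmod 2$. Any such form is invariant. By \eqref{model}, its values \eqref{nine} are $\pm\frac12B_0(s_k,s_l)$ for
\[
(k,l)=(0,0),\ (1,1),\ (0,2),\ (1,3),\ (0,4),\ (2,2),\ (2,4),\ (3,3),\ (4,4),
\]
respectively, and these are nine free parameters. Choose them so that $B_0$ and $B$ have the same values \eqref{nine} modulo $\Z$. The quadratic form $\frac12B_0(x,x)$ is the diagonal of the invariant bicharacter $\frac12B_0$ modulo $\Z$. Subtracting it from $q$, we may assume that all $\beta_{ij}$ are zero.

Then $q(s_j)=0$ by \eqref{qs}. Also $B(s_i,s_j)=0$, by \eqref{lattice} and the invariance of $B$. So $q$ descends to $\Lambda/\langle s_0,\dots,s_4\rangle$, which has basis $m_0,\dots,m_3$, and $G$ acts on each of these basis vectors by signs. Define a bicharacter on this quotient by $b(m_i,m_i)=q(m_i)$, and by $b(m_i,m_j)=B(m_i,m_j)$ and $b(m_j,m_i)=0$ for $i<j$. It has diagonal $q$, and it is invariant because $B$ is.

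The last assertion follows from (i), (ii) and Theorem \ref{counter}.
\end{proof}

\subsection{Symmetries of toric codes}

We use two published results.

\begin{theorem}[Griess \cite{Gr1}]\label{extraspecial}
Let $E$ be the extraspecial group $2^{1+2n}_+$. The extension $1\to\Z_2^{2n}\to\Aut(E)\to O^+_{2n}(\F_2)\to1$ splits if and only if $n\le2$.
\end{theorem}

\begin{theorem}[Griess \cite{Gr2}, Shimakura \cite{Sh}]\label{voa}
The irreducible modules of the vertex operator algebra $V^+_{\sqrt2E_8}$ form a group $\Z_2^{10}$ under fusion. On this group $e^{2\pi iL_0}$ is a non-degenerate $\pm1$-valued quadratic form of plus type. The action on irreducible modules is an isomorphism $\Aut(V^+_{\sqrt2E_8})\cong O^+_{10}(\F_2)$.
\end{theorem}

The twists of $\TC^n$ are real. So every symmetry of $\TC^n$ factors through $O^+_{2n}(\F_2)\times\Z_2^T$, where the second factor fixes all anyons.

\begin{theorem}\label{toric}
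\begin{enumerate}
\item The symmetry $O^+_{2n}(\F_2)$ of $\TC^n$ lifts if and only if $n\le5$.
\item The symmetry $O^+_{2n}(\F_2)\times\Z_2^T$ of $\TC^n$ lifts if and only if $n\le2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By Proposition \ref{general}(i), if the symmetry lifts for some $n$, then it lifts for all smaller $n$. It is obstructed for $n=6$ by Theorem \ref{counter}. So it suffices to lift it for $n=5$.

The vertex operator algebra $W=V^+_{\sqrt2E_8}$ is strongly rational \cite{ABD,DJL}, so $\Rep(W)$ is modular \cite{Hu}. The group $\Aut(W)$ acts on $\Rep(W)$ by braided autoequivalences in the standard way. Namely, $g$ sends a module $(M,Y)$ to $(M,Y\circ g^{-1})$. This operation is strictly associative and leaves the intertwining operators unchanged, so the universal property of the tensor product supplies coherent tensor structures.

By Theorem \ref{voa}, $\Rep(W)\cong\CC(\Z_2^{10},q)$ as a braided category, for some form $q$ invariant under $O^+_{10}(\F_2)$. The ratio of $q$ to the twist $e^{2\pi iL_0}$ is a character, by the balancing axiom. It is invariant under $O^+_{10}(\F_2)$, hence trivial. Thus $\Rep(W)\cong\TC^5$, and the action of $\Aut(W)$ is the required lift.

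(ii): Put $K=O^+_{2n}(\F_2)$ and $A=\F_2^{2n}$, and write $q(x)=(-1)^{c(x,x)}$ with $c$ bilinear. For $g\in K$ the form $g\cdot c+c$ is alternating, so it equals $j_g(x,y)+j_g(y,x)$ for some bilinear $j_g$. Put $J_g=(-1)^{j_g}$ and choose $\gamma$ as in \eqref{recipe}. Then
\[
\eta_{g,h}(x):=\gamma_{g,h}(x)^2=(\delta J)_{g,h}(x,x)
\]
is a $2$-cocycle of $K$ with values in $\widehat A$. The central extension $E=A\times\F_2$ with cocycle $c$ is $2^{1+2n}_+$. The maps $(x,z)\mapsto(gx,\,z+j_g(gx,gx))$ are automorphisms of $E$ lifting the elements of $K$, and their factor set is $\eta$. So $[\eta]$ is the class of the extension in Theorem \ref{extraspecial}.

Since $J$ is real, the same $J$ and $\gamma$ solve \eqref{recipe} for $K\times\Z_2^T$. The only change in \eqref{cocycle} is that the factor $g\cdot\gamma_{h,k}$ is inverted when $\eps(g)=-1$. Writing $\eps=(-1)^e$, we find that the obstruction for $K\times\Z_2^T$ is
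\[
O_3|_K+e\cup[\eta].
\]
By the K\"unneth formula over $\F_2$, this vanishes if and only if both $O_3|_K$ and $[\eta]$ vanish. By (i) and Theorem \ref{extraspecial}, that happens exactly when $n\le2$.
\end{proof}

The action used in the proof of (i) exists for every strongly rational vertex operator algebra. Hence Griess's example has no analogue in higher rank.

\begin{corollary}
Let $W$ be a strongly rational vertex operator algebra with $\Rep(W)\cong\TC^n$ and $n\ge6$. Then no subgroup of $\Aut(W)$ is mapped isomorphically onto $O^+_{2n}(\F_2)$ by its action on irreducible modules.
\end{corollary}

\subsection{Stacks of an arbitrary abelian model}

Finally, we show that odd order is the only condition that keeps all stacks of a model unobstructed.

\begin{theorem}
For a metric group $(A,q)$ the following are equivalent.
\begin{enumerate}
\item $|A|$ is odd.
\item For every $r$, every symmetry of $\CC(A,q)^{\boxtimes r}$ lifts.
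\item For every $r$, every unitary symmetry of $\CC(A,q)^{\boxtimes r}$ by $\Z_2^3$ lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{general}(iii) shows that (i) implies (ii), and (ii) contains (iii). Suppose that $|A|$ is even, and let $N$ be the exponent of its Sylow $2$-subgroup. For a finite abelian group $M$, let $H(M)$ be the metric group $M\oplus\widehat M$ with the form $\chi(x)$.

We first show that $H(\Z_N)$ is an orthogonal summand of $A^5$. By non-degeneracy there are $x,y\in A$ of order $N$ such that $B(x,y)$ has order $N$. Note that $q(x)^{2N}=q(y)^{2N}=1$. Since $-7$ is a $2$-adic square, there is an integer $\rho$ with $\rho^2+7\equiv0\pmod{2N}$. Put
\[
x'=(\rho x,2x,x,x,x),\qquad y'=(2y,\rho y,y,y,y).
\]
Then $q(x')=q(y')=1$, and $B(x',y')=B(x,y)^{4\rho+3}$ has order $N$. So $x'$ and $y'$ span a copy of $H(\Z_N)$, which splits off because it is non-degenerate.

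It now suffices, by Proposition \ref{general}(i), to find an obstructed action of $G=\Z_2^3$ on $H(\Z_N^d)$ for some $d$. Let $(A',q')$ be the example of Theorem \ref{counter}(i). By Lemma \ref{test} there is a $G$-map $\varphi:\Lambda\to A'$ with $O_3(\Lambda,q'\circ\varphi)\ne0$. As $2A'=0$, the map $\varphi$ factors through $M=\Lambda/N\Lambda\cong\Z_N^d$, where $d$ is the rank of $\Lambda$. The pullback $q_M$ of $q'$ to $M$ therefore has $O_3(M,q_M)\neq0$.

The form $Q(x,\chi)=q_M(x)\chi(x)$ on $M\oplus\widehat M$ is $G$-invariant and restricts to $q_M$ on $M$, so it is obstructed too. Like $q'$, the form $q_M$ is the diagonal of a bicharacter $b$, which need not be invariant. The map $(x,\chi)\mapsto(x,\chi\,b(x,-))$ is an isometry from $(M\oplus\widehat M,Q)$ onto $H(M)$. Hence (iii) fails for $r=5d$.
\end{proof}

Theorem \ref{small} and Corollary \ref{consequences}(ii) decide the unitary case for all groups except some of $2$-rank two. Theorem \ref{toric} concerns toric codes only. This leaves the following open.

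\begin{question}
\begin{enumerate}
\item Does every unitary symmetry of a metric group lift when $G$ does not contain $\Z_2^3$?
\item Is there a metric group of order less than $2^{12}$ with an obstructed unitary symmetry?
\end{enumerate}
\end{question}

\end{document}
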